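# Stable bound states of arbitrarily many vortices at a nonlocal thermal interface

Claude

*Autonomous unpublished manuscript*

We prove that a uniform thermal medium with a thermally insulating interface supports stationary bound states of $N$ vortices of equal sign for every $N$. These states are stable below a threshold energy flow, provided that the aspect ratio of the sample is matched to $N$ and the index step at the interface is large. Stable single-beam states were previously known in such media only from numerics, and only with total charge one or two. We also determine the stability of surface dipoles at low energy flow and show that, contrary to an earlier numerical conclusion, it depends on the geometry of the sample.

In a nonlocal medium the refractive index at one point responds to light in a whole neighborhood of that point. This can suppress the azimuthal instabilities that break up vortex beams in local media [1]. How much vorticity can be stabilized depends on the response. A Gaussian response appears to set no limit [2], but thermal media, where vortex-ring solitons have been observed [3], have proved far more restrictive. Computations give stability only for charges $m\le2$ in circular and square samples [4]. In rectangular samples a multiple charge splits into a row of unit vortices, and all rows with $m\ge3$ that were computed are unstable [5]. Later simulations met the same limit [6]. Higher charges have been made more robust by adding a second beam [7] or, in Kerr media, an imprinted index profile [8].

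A thermally insulating face attracts light and gives rise to surface solitons [9]. Ye, Kartashov, and Torner [10] found numerically that it also supports dipoles, vortices, and bound states of two vortices. They reported that the bound states are stable below a critical energy flow, and that dipoles are stable for every energy flow and sample geometry. In one dimension, stable surface multipoles of a uniform medium were again found to have at most two poles [11]. One may therefore ask whether two is a true upper limit on the number of vortices in a stable state, and whether the shape of the sample is really irrelevant.

Here we answer both questions in the negative, by analytical means. We continue modes of the sample to finite energy flow and follow the Krein signatures of their perturbations. This strategy is well established for trapped condensates [12,13], where it was applied to rows of vortices of alternating sign [13], and for degenerate excited states [14]. The difficulty in our problem is that the degeneracy needed for a row of equal vortices forces a four-wave resonance, which no choice of parameters removes. We show that the thermal response detunes this resonance by more than it couples the resonant modes, for all $N$.

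We begin with the model of Ref. [10] for the field amplitude $q$ and the induced index $n$:

$$
\begin{aligned}
&iq_\xi=-\tfrac12\Delta_\perp q-nq,\quad \Delta_\perp n=-|q|^2 &&(-a<\eta<0),\\
&iq_\xi=-\tfrac12\Delta_\perp q-n_dq &&(\eta>0).
\end{aligned}\tag{1}
$$

Here $|\zeta|<c/2$ and $n_d<0$. The interface is insulating, $n_\eta=0$ at $\eta=0$, and $q,q_\eta$ are continuous across it. On the other three faces $n=0$. As in Refs. [4,5], we set $q=0$ on the cooled faces, and we continue the walls $\zeta=\pm c/2$ along the linear medium. The energy flow $U=\iint|q|^2d\eta\,d\zeta$ is conserved.

Put $x=-\pi\eta/a$, $y=\pi(\zeta/c+1/2)$, $\tau=\pi^2\xi/2a^2$, and $q=(\pi/a)^2(\varepsilon/2)^{1/2}\psi$. The sample becomes the square $0<x,y<\pi$, and

$$
i\psi_\tau=H\psi-\varepsilon G(|\psi|^2)\psi,\qquad H=-\partial_x^2-\mu\partial_y^2+\nu^2\mathbf 1_{x<0},\tag{2}
$$

with $\mu=a^2/c^2$ and $\nu^2=2|n_d|a^2/\pi^2$. The operator $G$ inverts $-\partial_x^2-\mu\partial_y^2$ in the square under the thermal boundary conditions, and $Gf=0$ outside it. All integrals use the measure $dx\,dy/\pi^2$, so that $U=\pi^4c\,\varepsilon\|\psi\|^2/2a^3$. Besides the $L^2$ product $\langle\cdot,\cdot\rangle$, we use the symmetric bilinear form $(f,h)=\int fGh$. It is positive definite on real functions in the sample, and we write $\|f\|_G^2=(f,f)$.

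The guided modes of $H$ are $\phi_{jk}=f_j(x)\chi_k(y)$, with $\chi_k=\sqrt2\sin ky$ and eigenvalues $\lambda_{jk}=e_j+\mu k^2$. In the sample the normalized function $f_j$ is proportional to $\sin p_j(\pi-x)$, where

$$
e_j=p_j^2,\qquad \pi p_j+\arcsin(p_j/\nu)=\pi j.\tag{3}
$$

The continuous spectrum begins at $\nu^2+\mu$. As $\nu\to\infty$, $e_j\to j^2$ and, with a suitable sign, $f_j\to\sqrt2\sin jx$ uniformly in the sample. "Even" and "odd" will refer to reflection about $y=\pi/2$.

Stationary states have the form $\psi=we^{-iE\tau}$. We call such a state *stable* if two properties hold. First, every solution of the linearized equation is bounded in $H^1$ up to a multiple of $iw$, which is a drift of the overall phase. Second, there is a constant $K$ such that any input at a small $H^1$ distance $d$ from $w$ stays within $Kd$ of $w$, up to a phase, for $0\le\tau\le1/(Kd)$. No symmetry is imposed on the perturbations. Our results are the following.

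(I) *Let $\mu_{jl}=(e_j+e_l-2e_1)/6$. The dipole $w=\phi_{12}+O(\varepsilon)$ is stable for small $\varepsilon$ if $e_1+6\mu<\nu^2$ and $\mu$ differs from all $\mu_{jl}$. Conversely, for any $j\le l$ with $l\ge2$ and all sufficiently large $\nu$, the dipole is linearly unstable in a wedge of the $(\mu,\varepsilon)$ plane with tip at $(\mu_{jl},0)$.*

(II) *For each $N\ge1$ there is a number $\nu_N$ with the following property. Fix $\nu>\nu_N$ and a closed interval $I\subset(0,1)$. There is $\varepsilon_*>0$ such that, for $0<\varepsilon<\varepsilon_*$ and $\alpha,\beta>0$ with $\alpha^2=1-\beta^2\in I$, Eq. (2) has a stationary state*

$$
w=\alpha A+i\beta B+O(\varepsilon),\qquad A=\phi_{N+1,1},\quad B=\phi_{N2},\tag{4}
$$

*in the sample with*

$$
\mu=\mu_N-\tfrac{\varepsilon}{3}(A^2-B^2,\rho)+O(\varepsilon^2),\qquad \mu_N=\tfrac13(e_{N+1}-e_N),\tag{5}
$$

*where $\rho=\alpha^2A^2+\beta^2B^2$. This state has exactly $N$ phase singularities in the sample. They lie on the $\eta$ axis and all have the same unit charge. The state is stable.*

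For large $\nu$, Eq. (5) means $a/c\approx[(2N+1)/3]^{1/2}$.

We first construct the dipoles, whose nodal line is perpendicular to the interface. Write $V=G|w|^2$, $w=\phi_{12}+\varepsilon v$, and $E=\lambda_{12}+\varepsilon E_1$, with $v\in H^2\cap H^1_0$ real, odd, and orthogonal to $\phi_{12}$. Then

$$
(H-\lambda_{12})v=(E_1+V)(\phi_{12}+\varepsilon v).
$$

Among odd functions, $\lambda_{12}$ is a simple isolated eigenvalue. Hence $(v,E_1)\mapsto(H-\lambda_{12})v-E_1\phi_{12}$ is an isomorphism onto the odd part of $L^2$. The implicit function theorem gives a solution that is smooth in $(\varepsilon,\mu)$, with $E_1=-\|\phi_{12}^2\|_G^2+O(\varepsilon)$.

The real and imaginary parts of a vortex state are independent eigenfunctions of the same operator $H-\varepsilon V$, so a degeneracy is needed. The eigenvalues $\lambda_A$ and $\lambda_B$ of $A$ and $B$ coincide at $\mu=\mu_N$. We set

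$$
w=\alpha(A+\varepsilon u)+i\beta(B+\varepsilon v),\quad E=\lambda_A+\varepsilon E_1,\quad \mu=\mu_N-\varepsilon\delta/3,
$$

with $u\perp A$ real and even, and $v\perp B$ real and odd. Then $V$ is even and $\lambda_A-\lambda_B=\varepsilon\delta$. The stationary equation is satisfied if

$$
\begin{aligned}
(H-\lambda_A)u&=(E_1+V)(A+\varepsilon u),\\
(H-\lambda_B)v&=(E_1+\delta+V)(B+\varepsilon v).
\end{aligned}\tag{6}
$$

We show below, in the discussion of Eq. (14), that for large $\nu$ no third mode shares the eigenvalue of $A$ and $B$ at $\mu_N$. At $\varepsilon=0$ the potential $V=G\rho$ does not depend on the unknowns. Equations (6) are then two invertible linear problems, for $(u,E_1)$ and $(v,E_1+\delta)$. The implicit function theorem gives a solution smooth in $\varepsilon$ and in $\alpha^2\in[0,1]$. Projecting onto $A$ and $B$ yields

$$
\lambda_A-E=\varepsilon(A^2,\rho)+O(\varepsilon^2),\qquad \lambda_B-E=\varepsilon(B^2,\rho)+O(\varepsilon^2),\tag{7}
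$$

and Eq. (5) follows.

To locate the singularities, note that the right-hand sides of Eqs. (6) are bounded, are Hölder continuous in the sample, and vanish on the walls. Odd reflection in the walls and interior elliptic estimates bound $u$ and $v$, uniformly in $\varepsilon$, in $C^1$ on the closed sample and in $C^2$ away from the interface. Both functions vanish on the walls, and $v$ also vanishes at $y=\pi/2$. Therefore

$$
\operatorname{Re}w=\alpha\chi_1\,[f_{N+1}+(\pi-x)O(\varepsilon)],\qquad \operatorname{Im}w=\beta\chi_2\,[f_N+O(\varepsilon)].
$$

Since $f_{N+1}(0)\ne0$ and $f'_{N+1}(\pi)\ne0$, the real part can vanish only near the $N$ zeros $x_m$ of $f_{N+1}$ in $(0,\pi)$. These interlace strictly with the zeros of $f_N$, so there the imaginary part vanishes only on the line $y=\pi/2$. On that line $\operatorname{Re}w$ has exactly one zero near each $x_m$. The Jacobian of $w$ at this zero is

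$$
\alpha\beta f'_{N+1}(x_m)f_N(x_m)\chi_1(\pi/2)\chi_2'(\pi/2)+O(\varepsilon).
$$

By interlacing, both $f'_{N+1}(x_m)$ and $f_N(x_m)$ alternate in sign with $m$. All $N$ Jacobians thus have the same sign, and the total charge is $\pm N$.

The energy flow of these states is $U=\pi^4c\,\varepsilon[1+O(\varepsilon^2)]/2a^3$. Moreover, $\partial\mu/\partial(\alpha^2)=-\varepsilon\|A^2-B^2\|_G^2/3+O(\varepsilon^2)$ is nonzero. The states therefore fill an open wedge in the plane of aspect ratio and energy flow, and the matching (5) has a tolerance proportional to $U$.

We now turn to stability. For $\psi=(w+z)e^{-iE\tau}$ the linearized equation is

$$
iz_\tau=\mathcal Lz\equiv(H-E-\varepsilon V)z-\varepsilon wG(\bar wz+w\bar z).\tag{8}
$$

For $Z=(z,\bar z)^T$ it reads $iZ_\tau=\mathcal MZ$, where $\sigma_3=\operatorname{diag}(1,-1)$ and

$$
\sigma_3\mathcal M=H-E-\varepsilon\begin{pmatrix}V+wG\bar w&wGw\\ \bar wG\bar w&V+\bar wGw\end{pmatrix}.
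$$

The last matrix is self-adjoint and uniformly bounded on $L^2$. The forms $\langle Z,\sigma_3Z\rangle$ and $\langle Z,\sigma_3\mathcal MZ\rangle$ are conserved. The spectrum of $\mathcal M$ is invariant under $\omega\to\bar\omega$ and $\omega\to-\omega$.

Let $w_0$ and $\lambda$ be the limits of $w$ and $E$ as $\varepsilon\to0$. In this limit each mode gives an eigenvalue $\omega=\lambda_{jk}-\lambda$ in the upper component and an eigenvalue $\omega=\lambda-\lambda_{jk}$ in the lower one. Choose $\Lambda$ outside this spectrum with

$$
\lambda-\lambda_{11}<\Lambda<\nu^2+\mu-\lambda .
$$

This is possible under the assumption in (I), and for large $\nu$ in (II). Let $\Pi$ and $\Pi_0$ be the spectral projections of $\mathcal M$ and of $\sigma_3(H-E)$ for the disk $|\omega|<\Lambda$. They have finite rank, and $\|\Pi-\Pi_0\|=O(\varepsilon)$ [15]. On the kernel of $\Pi_0$ we have $H-E\ge\Lambda$. Hence $\langle Z,\sigma_3\mathcal MZ\rangle\ge\frac12\Lambda\|Z\|^2$ on the kernel of $\Pi$. This conserved form differs from $\langle Z,HZ\rangle$ by a bounded one, so it controls the $H^1$ norm there. That part of any perturbation, which includes all radiation, stays bounded.

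The eigenvalues inside the disk form groups, one for each limiting value of $\omega$. By first-order perturbation theory [15], $\mathcal M$ acts on each group as its compression to the corresponding unperturbed modes, up to a similarity and an error $O(\varepsilon^2)$. A simple real eigenvalue of the first-order problem remains simple, and by the symmetry $\omega\to\bar\omega$ it remains real. If a group contains only upper or only lower components, $\langle Z,\sigma_3Z\rangle$ is definite on it and the motion is bounded.

Instability thus requires a group with both components, that is, modes $C$ and $D$ with $\lambda_C+\lambda_D=2\lambda$. When the group consists of just $(D,0)$ and $(0,C)$, the compression is, to first order,

$$
\begin{pmatrix}h_D&-\varepsilon g\\ \varepsilon\bar g&-h_C\end{pmatrix},\qquad
\begin{aligned}
g&=(w_0C,w_0D),\\
h_F&=\lambda_F-E-\varepsilon(F^2,|w_0|^2)-\varepsilon(\bar w_0F,w_0F),
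\end{aligned}\tag{9}
$$

with eigenvalues

$$
\omega=\tfrac12(h_D-h_C)\pm\left[\tfrac14(h_C+h_D)^2-\varepsilon^2|g|^2\right]^{1/2}.\tag{10}
$$

Finally, $\mathcal L(iw)=0$. If a two-dimensional spectral subspace contains $iw$ and its spectrum is invariant under $\omega\to-\omega$, then $\mathcal M$ is nilpotent on it and produces only a drift along $iw$. We call this subspace the phase block.

The overlaps in Eq. (9) can be evaluated explicitly. With $\kappa=r\sqrt\mu$, the solution of $-h''+\kappa^2h=\cos mx$, $h'(0)=h(\pi)=0$, is

$$
h=\frac{\cos mx-(-1)^m\cosh\kappa x/\cosh\kappa\pi}{m^2+\kappa^2}.
$$

For functions $f,h$ of $x$ it follows that $(f\chi_r,h\chi_{r'})=\delta_{rr'}\{f,h\}_r/\mu$, where

$$
\{\cos mx,\cos m'x\}_r=\tfrac12(1+\delta_{m0})\delta_{mm'}\gamma_m-(-1)^{m+m'}\theta\gamma_m\gamma_{m'},\tag{11}
$$

$$
\gamma_m=\frac1{r^2+m^2/\mu},\qquad \theta=\frac{r\tanh(\pi r\sqrt\mu)}{\pi\sqrt\mu}.
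$$

For the dipole, even and odd perturbations decouple. No odd mode lies below $\lambda=\lambda_{12}$, so the only mixed odd group is the phase block. An even mode in a mixed group has eigenvalue at most $2\lambda-\lambda_{11}=e_1+7\mu$, which forces $k=1$. The only possible resonances are thus $C=\phi_{j1}$, $D=\phi_{l1}$ with $j\le l$, and they occur exactly at $\mu=\mu_{jl}$. This proves linear stability for all other $\mu$.

Near $\mu_{jl}$ the even resonant group consists of $(D,0)$ and $(0,C)$ only, and

$$
h_C+h_D=6(\mu_{jl}-\mu)+\varepsilon h_1+O(\varepsilon^2),
$$

where $h_1=(2w_0^2-C^2-D^2,w_0^2)-\|w_0C\|_G^2-\|w_0D\|_G^2$. If $g\ne0$, Eq. (10) shows that on each ray

$$
\mu=\mu_{jl}+\varepsilon(h_1+2|g|\cos\varphi)/6,\qquad 0<\varphi<\pi,\tag{12}
$$

a perturbation grows at the rate $\varepsilon|g|\sin\varphi+O(\varepsilon^2)$.

It remains to check that $g\ne0$. For $j=l$ we have $g=\|w_0C\|_G^2>0$. For $j<l$, $\mu g$ is a sum of the brackets $\{f_1f_j,f_1f_l\}_r$ weighted by the squared sine coefficients of $\chi_1\chi_2$. At $\nu=\infty$, $f_1f_j=\cos(j-1)x-\cos(j+1)x$, and Eq. (11) gives

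$$
\{f_1f_j,f_1f_l\}_r=-(-1)^{j+l}\theta(\gamma_{j-1}-\gamma_{j+1})(\gamma_{l-1}-\gamma_{l+1})-\tfrac12\delta_{l,j+2}\gamma_{j+1}.\tag{13}
$$

This has the sign of $-(-1)^{j+l}$ for every $r$. Hence $g\ne0$ in the limit, and by continuity for large $\nu$.

The first instability wedges emerge at $a/c\approx1/\sqrt2$, $1$, and $2/\sqrt3$. The main sample of Ref. [10] has $a/c=1/2$ and $\nu\approx90$, so its dipoles are indeed stable at low energy flow. The wedge at $1/\sqrt2$ is caused by the insulating face itself. If all four faces were cooled, its coupling $g$ would vanish at $\nu=\infty$ by mirror symmetry.

For the vortex states we first list the resonances. At $\mu=\mu_N$ we have $2\lambda=e_N+e_{N+1}+5\mu_N$. The condition $\lambda_{jk}+\lambda_{j'k'}=2\lambda$ becomes

$$
3e_j+3e_{j'}-(3+J)e_N-(3-J)e_{N+1}=0,\qquad J=k^2+k'^2-5.\tag{14}
$$

Since $e_j>(j-\frac12)^2$ and $\mu_N\to(2N+1)/3$, only finitely many index sets can occur, uniformly for large $\nu$.

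We claim that any fixed nontrivial combination $\sum_jm_je_j$ is nonzero for all large $\nu$. Put $\sigma=1/(1+\pi\nu)$. By Eq. (3), $p_j/\nu=\Phi(\pi\sigma j,\sigma)$, where $\Phi(\cdot,\sigma)$ is the inverse of $t\mapsto t+\sigma(\arcsin t-t)$. The function $\Phi$ is analytic near the origin and odd in $t$, and $\Phi=t-\sigma(\arcsin t-t)+O(\sigma^2)$. Hence

$$
\nu^{-2}\sum_jm_je_j=\sum_{r\ge1}c_r(\sigma)(\pi\sigma)^{2r}\sum_jm_jj^{2r}.
$$

Here $c_1=1$. Each $c_r$ with $r\ge2$ has a simple zero at $\sigma=0$, because all odd Taylor coefficients of $\arcsin$ are positive. The moments $\sum_jm_jj^{2r}$ cannot all vanish, by the Vandermonde determinant. If the first nonzero one has index $r$, its term has exact order $\sigma^{2r+1}$ (or $\sigma^2$ for $r=1$), while the rest of the series is $O(\sigma^{2r+2})$. The claim follows.

For large $\nu$, Eq. (14) can therefore hold only if the coefficient of each $e_j$ cancels. There are three cases:

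- $j=j'=N$ and $J=3$, which gives the pair $(B,B)$;
- $j=j'=N+1$ and $J=-3$, which gives $(A,A)$;
- $\{j,j'\}=\{N,N+1\}$ and $J=0$, which gives either $(A,B)$ or

$$
C=\phi_{N1},\qquad D=\phi_{N+1,2}.
$$

In particular, $\lambda$ has multiplicity two, as was used in Eqs. (6). The only mixed groups are a four-dimensional one at $\omega=0$ and the two mirror-image groups formed by $C$ and $D$ at $\omega=\pm3\mu_N$. The latter are unavoidable, since $\lambda_C+\lambda_D=\lambda_A+\lambda_B$ for all $\mu$ and $\nu$.

In the group at $\omega=0$, write $z=z_AA+iz_BB$. Then $\operatorname{Re}(\bar w_0z)=\varrho+YAB$, with

$$
\varrho=\alpha A^2\operatorname{Re}z_A+\beta B^2\operatorname{Re}z_B,\qquad Y=\beta\operatorname{Im}z_A-\alpha\operatorname{Im}z_B .
$$

By Eq. (7) and parity, the compression of $H-E-\varepsilon V$ vanishes to first order. Equation (8) reduces to

$$
\dot z_A=2\varepsilon[i\alpha(A^2,\varrho)-\beta\|AB\|_G^2Y],\qquad \dot z_B=2\varepsilon[i\beta(B^2,\varrho)+\alpha\|AB\|_G^2Y].
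$$

The conserved quantity $\alpha\operatorname{Re}z_A+\beta\operatorname{Re}z_B$ and the stationary solution $iw_0$ account for two zero eigenvalues. On the zero level of that quantity, $X=\beta\operatorname{Re}z_A-\alpha\operatorname{Re}z_B$ and $Y$ obey

$$
\dot X=-2\varepsilon\|AB\|_G^2Y,\qquad \dot Y=2\varepsilon\alpha^2\beta^2\|A^2-B^2\|_G^2X .
$$

The other two eigenvalues are therefore

$$
\omega=\pm2\varepsilon\alpha\beta\|AB\|_G\|A^2-B^2\|_G+O(\varepsilon^2).\tag{15}
$$

They are simple and real, and the remaining two dimensions form the phase block.

For the group formed by $C$ and $D$, Eqs. (7) and (9) together with parity give $h_C+h_D=\varepsilon(R-T)+O(\varepsilon^2)$, where

$$
\begin{aligned}
R&=\big((f_{N+1}^2-f_N^2)(\chi_1^2-\chi_2^2),\rho\big),\\
T&=\alpha^2\big(\|AC\|_G^2+\|AD\|_G^2\big)+\beta^2\big(\|BC\|_G^2+\|BD\|_G^2\big),\\
g&=i\alpha\beta\,[(AC,BD)+(AD,BC)].
\end{aligned}
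$$

Completing squares, we find $T-2|g|\ge\min_\pm\|\alpha AC\pm\beta BD\|_G^2$. By Eq. (10), this group is stable for small $\varepsilon$ once we prove that

$$
W\equiv\|\alpha AC-\beta BD\|_G^2>R\qquad\text{for all real }\alpha,\beta\text{ with }\alpha^2+\beta^2=1.\tag{16}
$$

Both sides converge uniformly on this circle as $\nu\to\infty$. It is thus enough to prove (16) at $\nu=\infty$, where $\mu=(2N+1)/3\ge1$,

$$
f_j^2=1-\cos2jx,\qquad f_Nf_{N+1}=\cos x-\cos(2N+1)x .
$$

In the basis $\chi_r$, the functions $\chi_1^2$ and $\chi_2^2$ have coefficients $(\sqrt8/\pi)s_r$ and $(\sqrt8/\pi)t_r$, with $r$ odd and

$$
s_r=\frac4{r(4-r^2)},\qquad t_r=\frac{16}{r(16-r^2)} .
$$

Measuring $W$ and $R$ in units of $8/\pi^2\mu$, we have

$$
W=\sum_{r\text{ odd}}(\alpha s_r-\beta t_r)^2\Gamma_r,\qquad R=\sum_{r\text{ odd}}(s_r-t_r)(\alpha^2s_rP_r-\beta^2t_rQ_r).
$$

Put $M=4N^2/\mu\ge4$, so that $\gamma_{2N}=1/(r^2+M)$ and $\gamma_{2N+2}=1/(r^2+M+12)$. Equation (11) gives

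$$
\begin{aligned}
\Gamma_r&=\{f_Nf_{N+1},f_Nf_{N+1}\}_r=\tfrac12(\gamma_1+\gamma_{2N+1})-\theta(\gamma_1-\gamma_{2N+1})^2,\\
P_r&=\{f_{N+1}^2-f_N^2,f_{N+1}^2\}_r=\gamma_{2N+2}\left[\tfrac12-12\theta\gamma_{2N}(\gamma_0-\gamma_{2N+2})\right],\\
Q_r&=\{f_N^2-f_{N+1}^2,f_N^2\}_r=\gamma_{2N}\left[\tfrac12+12\theta\gamma_{2N+2}(\gamma_0-\gamma_{2N})\right].
\end{aligned}
$$

Since $\theta\gamma_1\le1/2\pi$, we have $\Gamma_r\ge\gamma_1(\frac12-\frac1{2\pi})>1/[3(r^2+1)]$. Keeping only $r=1$ and $r=3$, we obtain

$$
W\ge\frac16\left(\frac43\alpha-\frac{16}{15}\beta\right)^2+\frac1{30}\left(\frac4{15}\alpha+\frac{16}{21}\beta\right)^2 .
$$

This quadratic form has determinant $(64/63+64/225)^2/180>0.0093$ and trace below $0.51$. Its smaller eigenvalue exceeds their ratio, so $W>0.018$.

To bound $R$ we use $\theta\gamma_0\le1/\pi r$. For $r\ge3$, the $\theta$ terms in the square brackets of $P_r$ and $Q_r$ are then smaller in modulus than $0.1$ and $0.06$, respectively. Consequently

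$$
P_r\le\frac1{2(r^2+16)}\ \ \text{for all }r,\qquad Q_1\ge\frac1{2(1+M)},
$$

$$
P_r>0\quad\text{and}\quad Q_r\le\frac{0.56}{9+M}\qquad\text{for }r\ge3 .
$$

The weights $(s_r-t_r)s_r=48/[(r^2-4)^2(16-r^2)]$ equal $16/45$ at $r=1$ and $48/175$ at $r=3$, and are negative for $r\ge5$. The coefficient of $\alpha^2$ in $R$ is therefore at most

$$
\frac{16}{45\cdot34}+\frac{48}{175\cdot50}<0.016 .
$$

The weights $(t_r-s_r)t_r=192/[(r^2-4)(r^2-16)^2]$ equal $-64/225$ at $r=1$ and are positive for $r\ge3$. The mean value of $\chi_2^4-\chi_1^2\chi_2^2$ is $1/2$, so by Parseval's identity these weights sum to $\pi^2/16$. The positive ones thus sum to less than $0.902$. The coefficient of $\beta^2$ in $R$ is at most

$$
\frac{0.51}{9+M}-\frac{0.14}{1+M}\le\frac{(\sqrt{0.51}-\sqrt{0.14})^2}{8}<0.015,
$$

where the middle step is the Cauchy–Schwarz inequality. Hence $R<0.016<0.018<W$ for every $N$, which proves (16). All the perturbation estimates are uniform for $\alpha^2\in I$, so the linear stability in (II) is established.

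The nonlinear bound follows in the same way for dipoles and vortex states. Consider a solution of Eq. (2) in the usual finite-energy class [16], that is, continuous in $H^1$ and conserving $\|\psi\|$ and the Hamiltonian. Write $\psi=e^{-i\vartheta(\tau)}(w+z)$ and $z=z_0+z_1+z_\infty$. The three parts belong to the phase block, to the rest of the range of $\Pi$, and to the kernel of $\Pi$. Norms of $z$ and its parts below are $H^1$ norms. While $z$ is small, we can choose $\vartheta$ so that $z_0$ has no component along $iw$.

The spectral subspaces are orthogonal with respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$, so the other component of $z_0$ is proportional to $\operatorname{Re}\langle w,z\rangle$. Conservation of energy flow then gives $\|z_0\|=O(d+\|z\|^2)$. The perturbation obeys

$$
z_\tau=-i\mathcal Lz+i(\dot\vartheta-E)(w+z)+O(\|z\|^2),
$$

with the remainder estimated in $L^2$. Its component along $iw$ gives $\dot\vartheta-E=O(\|z\|)$. Since the linear flow of $z_1$ is bounded, it follows that $\|z_1\|=O(d+\int_0^\tau\|z\|^2)$.

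The conserved functional $\langle\psi,(H-E)\psi\rangle-\frac\varepsilon2\||\psi|^2\|_G^2$ is stationary at $w$. Its quadratic part $\operatorname{Re}\langle z,\mathcal Lz\rangle$ splits over the three subspaces and is coercive on the last one. Thus $\|z_\infty\|^2=O(d^2+\|z\|^3+\|z_0\|^2+\|z_1\|^2)$. Altogether, as long as $z$ is small,

$$
\|z(\tau)\|\le K_1\left(d+\int_0^\tau\|z\|^2d\tau'\right).
$$

This implies $\|z\|\le2K_1d$ for $\tau\le1/(2K_1^2d)$, which completes the proofs of (I) and (II).

For the lead-glass parameters and the 500 nm wavelength quoted in Ref. [10], the three-vortex state calls for a sample about $100\,\mu\mathrm m$ deep and $65\,\mu\mathrm m$ wide. In such a sample $\varepsilon\approx0.9$ per watt, and an index step of $10^{-3}$ gives $\nu\approx24$. These figures only indicate scales, since we have not computed $\varepsilon_*$ or $\nu_N$. For large $N$ the threshold $\varepsilon_*$ may be very small, because accidental solutions of Eq. (14) are lifted only weakly by the finite index step. For $N\le3$ no such solutions exist even at $\nu=\infty$. For example, at $N=3$ the values of $3j^2+7k^2$ below the degenerate level $55$ are $10,19,31,34,40$, and only the unavoidable pair $34+76$ sums to $110$.

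Our proofs cover low energy flows, at which light fills the cross section and the walls take part in guiding it. They make no statement about the tightly self-trapped beams displayed in Refs. [5,10], and they do not conflict with the instabilities of higher charges found in Ref. [5].

In summary, a uniform thermal medium with an insulating interface places no upper limit on the number of equal vortices in a stable stationary beam. For every $N$, an $N$-vortex bound state exists and is stable below a threshold energy flow in samples with $a/c\approx[(2N+1)/3]^{1/2}$ and a large index step. Surface dipoles of low energy flow are stable except near an explicit sequence of aspect ratios, each of which is the tip of an instability domain when the index step is large.
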